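# A short proof of the connection formulas for self-similar vortex filaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamayun and Lisovyy related the behaviour of a self-similar vortex filament at its two ends by using the asymptotic theory of the fourth Painlevé equation. We give a short self-contained proof of their theorem. A conserved $3\times3$ unitary matrix factors into three plane rotations, in one order at $+\infty$ and in the opposite order at $-\infty$. Comparing two entries gives the connection formulas. The only special-function input is the classical formulas for Weber's function, and no genericity assumption is needed. The same argument proves the Gamayun–Lisovyy conjecture on symmetric filaments.

## 1. Introduction

### The theorem

Fix $\mathbf a\in\mathbb R^3$ and put $a=|\mathbf a|$. The profile of a self-similar solution of the vortex filament equation satisfies
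$$
\mathbf a\wedge\mathbf G+\mathbf G-s\mathbf G'=2\,\mathbf G'\wedge\mathbf G'',\qquad |\mathbf G'|=1. \tag{1}
$$
Since (1) gives $\mathbf G''=\frac12(\mathbf a\wedge\mathbf G+\mathbf G)\wedge\mathbf G'$, its solutions are smooth and defined for all real $s$. Let $c(s)$ and $\tau(s)$ be the curvature and torsion of $\mathbf G$, denoted $\mathsf C$ and $\mathsf T$ in [1]. The quantity $\varepsilon=c^2+\mathbf a\cdot\mathbf G'$ is constant, as we check in §2. The main result of [1], Theorem B there, is the following.

**Theorem 1.** *For every solution of (1) there are real numbers $\omega_\pm,\delta_\pm$ with*
$$
-\tfrac a2-\tfrac\varepsilon6\le\omega_\pm\le\min\{\tfrac\varepsilon3,\ \tfrac a2-\tfrac\varepsilon6\}
$$
*such that, as $s\to\pm\infty$,*
$$
c^2=\frac{2(\varepsilon-3\omega_\pm)}3\mp\frac{2R(\omega_\pm)}{9s}\cos\phi_\pm+O(s^{-2}), \tag{2a}
$$
$$
(\varepsilon-3\omega_\pm)\Big(\tau-\frac s2\Big)=\pm\frac{R(\omega_\pm)}{12}\cos\phi_\pm+O(s^{-1}). \tag{2b}
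$$
*Here*
$$
\phi_\pm=\frac{s^2}4-6\omega_\pm\ln\frac{|s|}{\sqrt2}+\delta_\pm,\qquad 
R(\omega)=\sqrt{6(\varepsilon-3\omega)\big(9a^2-(\varepsilon+6\omega)^2\big)} .
$$
*Define $\rho_\pm$ by*
$$
\begin{aligned}
\operatorname{Re}\rho_\pm={}&\delta_\pm+\tfrac{3\pi}4-\arg\Gamma\big(1+\tfrac{i(\varepsilon+6\omega_\pm-3a)}6\big)\\
&-\arg\Gamma\big(1+\tfrac{i(\varepsilon+6\omega_\pm+3a)}6\big)-\arg\Gamma\big(1+\tfrac{i(3\omega_\pm-\varepsilon)}3\big),
\end{aligned}\tag{3a}
$$
$$
e^{-2\operatorname{Im}\rho_\pm}=4e^{-3\pi\omega_\pm}\sinh\tfrac{\pi(\varepsilon-3\omega_\pm)}3\Big(\cosh\pi a-\cosh\tfrac{\pi(\varepsilon+6\omega_\pm)}3\Big). \tag{3b}
$$
*Then, with $M=2e^{-\pi\varepsilon/3}\cosh\pi a+e^{2\pi\varepsilon/3}$,*
$$
e^{-2\pi\omega_\mp}=2e^{4\pi\omega_\pm}\big(e^{-\operatorname{Im}\rho_\pm}\cos\operatorname{Re}\rho_\pm-1\big)+Me^{2\pi\omega_\pm}, \tag{4a}
$$
$$
e^{2\pi\omega_+}(1-e^{i\rho_+})+e^{2\pi\omega_-}(1-e^{i\rho_-})=M-e^{-2\pi(\omega_++\omega_-)}. \tag{4b}
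$$

If $R(\omega_\pm)=0$, then $\delta_\pm$ is arbitrary, the right side of (3b) vanishes, and we read $e^{i\rho_\pm}=e^{-\operatorname{Im}\rho_\pm}=0$. Formula (2b) is meant at points where the torsion is defined.

### Previous work

Gutiérrez and Vega [2] found the form of the asymptotics at each end. The connection formulas are due to Gamayun and Lisovyy [1], and theirs is the only proof of Theorem 1 that I know. They reduce (1) to Painlevé IV and quote the results of Kitaev [3] and Kapaev [4]. These express the asymptotics of generic solutions through the Stokes data of a $2\times2$ system with a regular singular point and an irregular point of Poincaré rank four. They also use [2] to exclude a singular regime. The analytic work thus lies in [2–4].

Recently Xu [5] factorized the Stokes matrices of a class of systems that includes a Lax pair for Painlevé IV. He degenerates them, on different scales, to a system with a second-order pole and to solvable $2\times2$ systems.

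### What is new

The proof below uses no Painlevé asymptotics, Stokes matrices, complex WKB analysis or Riemann–Hilbert problem. Its linear system is $3\times3$, Hermitian and affine in a real variable, so there is no finite singular point and all propagators are unitary. One inequality, (10), controls every approximation to this system, and only one model equation occurs. The proof covers all solutions of (1), including $a=0$ and $R(\omega_\pm)=0$.

We also prove the following statement, conjectured in [1, §3.3]. It covers the "odd" and "mixed" solutions of [2].

**Theorem 2.** *Let $a>0$ and suppose that $\mathbf a\cdot\mathbf G(s)$ is odd in $s$. In each of the following cases, $\omega_+=\omega_-=\frac\varepsilon{12}-\frac1{2\pi}\ln\Omega$, with $\Omega$ and $\operatorname{Re}\rho_\pm$ as shown.*

| Case | $\Omega$ | $\operatorname{Re}\rho_\pm \bmod 2\pi$ |
|---|---|---|
| (i) $c(0)=0$ and $-a<\varepsilon<a$ | $2\cosh\frac{\pi a}2-e^{\pi\varepsilon/2}$ | $\pi$ |
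| (ii) $c(0)^2=\varepsilon-a>0$ | $e^{\pi\varepsilon/2}-2\sinh\frac{\pi a}2$ | $\pi$ |
| (iii) $c(0)^2=\varepsilon+a>0$ | $e^{\pi\varepsilon/2}+2\sinh\frac{\pi a}2$ | $0$ |

Several ideas are borrowed, although we prove what we need of them.

- System (7) is essentially the one used in [2].
- The link between Painlevé IV and the three-wave equations is due to Martina and Winternitz [6]. Joshi, Kitaev and Treharne [7] derived a $3\times3$ Lax pair from it.
- Computing a scattering matrix by separating Landau–Zener crossings is the method of [8]. Sinitsyn [9] applied it to systems of Painlevé II type, at a physical level of rigour.
- The reflection symmetry in §6 comes from work on bipartite Landau–Zener models [10].

## 2. The asymptotics

Put $\mathbf T=\mathbf G'$, $\mathbf B=\mathbf T\wedge\mathbf T'$, $\sigma=\mathbf a\cdot\mathbf G$ and $y=\sigma'$. The vectors $\mathbf T,\mathbf T',\mathbf B$ are orthogonal, with lengths $1,c,c$. Differentiating (1), and then $\mathbf T'=\mathbf B\wedge\mathbf T$, gives
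$$
2\mathbf B'=\mathbf a\wedge\mathbf T-s\mathbf T',\qquad 
\mathbf T''=\tfrac12(y\mathbf T-\mathbf a)+\tfrac s2\mathbf B-c^2\mathbf T. \tag{5}
$$
Hence $(c^2)'=2\mathbf T'\cdot\mathbf T''=-y'$, so $\varepsilon=c^2+y$ is constant. In particular $-a\le y\le\min\{a,\varepsilon\}$. Define
$$
Z=-\mathbf a\cdot\mathbf B-i\,\mathbf a\cdot\mathbf T',\qquad P(y)=(a^2-y^2)(\varepsilon-y).
$$
Then
$$
|Z|^2=P(y),\qquad 2\operatorname{Re}Z=sy-\sigma,\qquad c^2\big(\tau-\tfrac s2\big)=\tfrac12\operatorname{Re}Z. \tag{6}
$$
The first identity comes from expanding $\mathbf a$ in the orthogonal frame, and is trivial if $c=0$. The second is the scalar product of (1) with $\mathbf a$. The third follows from $c^2\tau=\mathbf B\cdot\mathbf T''$. Taking the scalar product of (5) with $\mathbf a$, we also get
$$
y'=-\operatorname{Im}Z,\qquad Z'=\tfrac i2\big(sZ-P'(y)\big). \tag{7}
$$

Both $y$ and $Z$ are bounded. By (6) and (7),
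$$
\Big(\frac\sigma s\Big)'=\frac{2\operatorname{Re}Z}{s^2}=\Big(\frac{4\operatorname{Im}Z}{s^3}\Big)'+O(s^{-3}).
$$
So $\sigma/s=y_\pm+O(s^{-2})$ as $s\to\pm\infty$, for some constants $y_\pm$. By (6),
$$
y=y_\pm+\frac{Z+\bar Z}s+O(s^{-2}). \tag{8}
$$
Define $\omega_\pm$ by $y_\pm=(\varepsilon+6\omega_\pm)/3$. The bounds on $y$ give the stated bounds on $\omega_\pm$. Moreover $P(y_\pm)=R(\omega_\pm)^2/81$ and $P''(y_\pm)=12\omega_\pm$.

Substituting (8) into (7) gives
$$
Z'=\frac{is}2Z-\frac i2P'(y_\pm)-\frac{6i\omega_\pm}s(Z+\bar Z)+O(s^{-2}).
$$
Therefore $F=Z-P'(y_\pm)/s-6\omega_\pm\bar Z/s^2$ satisfies
$$
F'=i\Big(\frac s2-\frac{6\omega_\pm}s\Big)F+O(s^{-2}).
$$
Multiply by the unimodular integrating factor and integrate to $\pm\infty$. Since $|Z|^2\to P(y_\pm)$, there are real $\delta_\pm$ with
$$
Z=\pm\tfrac19R(\omega_\pm)\,e^{i\phi_\pm}+O(s^{-1}). \tag{9}
$$

Now (2a) follows from (8), (9) and $c^2=\varepsilon-y$. If $\varepsilon>3\omega_\pm$, then (2b) follows from (2a), (9) and the last identity in (6). If $\varepsilon=3\omega_\pm$, then (2b) is trivial.

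## 3. Two lemmas on linear systems

For a Hermitian matrix function $A(t)$, the *propagator* of $A$ across $[t_0,t_1]$ is the unitary matrix that sends $\psi(t_0)$ to $\psi(t_1)$ for solutions of $\psi'=iA\psi$.

**Lemma 3.** *Let $A=\Lambda+Q$ be a $C^1$ Hermitian matrix function of size 2 or 3 on $[t_0,t_1]$, where $\Lambda=\operatorname{diag}(\lambda_j)$ and $Q$ has zero diagonal. The implied constants below depend only on bounds for $Q$, $Q'$ and $\Lambda'$.*

*(a) Let $X$ consist of a symmetric set of entries $(j,k)$ of $Q$. Suppose that $|\lambda_j-\lambda_k|\ge g$ throughout the interval for these entries, where $g\ge1$ is a constant. Then the propagators of $A$ and $A-X$ differ by $O\big((1+t_1-t_0)/g\big)$.*

*(b) Suppose that $Q$ is constant and $|\lambda_j-\lambda_k|\ge g(t)\ge1$ for all $j\ne k$. Let $\Delta$ be diagonal with*
$$
\Delta_{jj}=\sum_{k\ne j}\frac{|Q_{jk}|^2}{\lambda_j-\lambda_k}.
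$$
*Then the propagators of $A$ and $\Lambda+\Delta$ differ by $O\big(\sup g^{-1}+\int_{t_0}^{t_1}g^{-2}\,dt\big)$.*

*Proof.* Let $U(t),\tilde U(t)$ be the propagators of Hermitian $A,\tilde A$ across $[t_0,t]$, and let $K(t)$ be any $C^1$ matrix function. Integrating the derivative of $U^{-1}(I+K)\tilde U$ and using unitarity gives
$$
\|U(t_1)-\tilde U(t_1)\|\le2\sup\|K\|+\int_{t_0}^{t_1}\Big(\|K'\|+\|A(I+K)-(I+K)\tilde A\|\Big)dt. \tag{10}
$$
For $X$ with zero diagonal, let $\widehat X$ have entries $X_{jk}/(\lambda_k-\lambda_j)$, with zero entries left zero. Then $[\Lambda,\widehat X]=-X$.

For (a), take $\tilde A=A-X$ and $K=\widehat X$. Then $K$ and $K'$ are $O(1/g)$, and
$$
A(I+K)-(I+K)\tilde A=QK-K(Q-X)=O(1/g).
$$

For (b), write $Q\widehat Q=\Delta+Y$, where $Y$ has zero diagonal. Take $\tilde A=\Lambda+\Delta$ and $K=\widehat Q+\widehat Y$. Then $K=O(g^{-1})$, $K'=O(g^{-2})$, and
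$$
A(I+K)-(I+K)\tilde A=Q\widehat Y-K\Delta=O(g^{-2}).\qquad\square
$$

The second lemma is the Landau–Zener formula [11], with its phase. We derive it from the following facts about Weber's function $D_n$ [12, §§16.5, 16.52, 16.61]:

- $D_n'+\frac\zeta2D_n=nD_{n-1}$ and $D_{n-1}'-\frac\zeta2D_{n-1}=-D_n$.
- As $\zeta\to\infty$ with $\arg\zeta=-\pi/4$, we have $D_n(\zeta)=\zeta^ne^{-\zeta^2/4}(1+o(1))$.
- As $\zeta\to\infty$ with $\arg\zeta=3\pi/4$,
$$
D_n(\zeta)=\zeta^ne^{-\zeta^2/4}(1+o(1))-\frac{\sqrt{2\pi}\,e^{i\pi n}}{\Gamma(-n)}\,\zeta^{-n-1}e^{\zeta^2/4}(1+o(1)).
$$

**Lemma 4.** *Let $z\in\mathbb C$, $\nu=|z|^2$ and $\vartheta(x)=(x^2/4+\nu\ln|x|)\operatorname{diag}(1,-1)$. Let $U_r$ be the propagator of $\begin{pmatrix}x/2&z\\ \bar z&-x/2\end{pmatrix}$ across $-r\le x\le r$. Then, as $r\to\infty$, uniformly for bounded $z$,*
$$
e^{-i\vartheta(r)}U_r\,e^{i\vartheta(-r)}=\begin{pmatrix}e^{-\pi\nu}&q(z)\\-\overline{q(z)}&e^{-\pi\nu}\end{pmatrix}+O(1/r),
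\qquad q(z)=\frac{\sqrt{2\pi}\,e^{i\pi/4-\pi\nu/2}}{\Gamma(1+i\nu)}\,z,
$$
*and the limit matrix is unitary.*

*Proof.* By Lemma 3(b) with $g=|x|$, the left side converges at the stated uniform rate to some $L\in SU(2)$. By the recurrences,
$$
\psi(x)=e^{-\pi\nu/4}\begin{pmatrix}D_{i\nu}(\zeta)\\ e^{-i\pi/4}\,\bar z\,D_{i\nu-1}(\zeta)\end{pmatrix},\qquad \zeta=e^{-i\pi/4}x,
$$
solves the system. By the asymptotic formulas, $e^{-i\vartheta}\psi$ tends to $(1,0)^{T}$ at $+\infty$ and to $(e^{-\pi\nu},\overline{q(z)})^{T}$ at $-\infty$. The latter vector is therefore the first column of $L^{-1}$, and this determines $L\in SU(2)$. $\square$

## 4. A conserved unitary matrix

Introduce the nonnegative functions
$$
\nu_1=\frac{a-y}2,\qquad\nu_2=\frac{\varepsilon-y}2,\qquad\nu_3=\frac{a+y}2 .
$$
Since $|Z|^2=8\nu_1\nu_2\nu_3$, we can choose $u,v,w\in\mathbb C$ at $s=0$ such that
$$
|u|^2=\nu_1,\qquad|v|^2=\nu_2,\qquad|w|^2=2\nu_3,\qquad2\bar u\bar vw=Z. \tag{11}
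$$
Let them evolve by the three-wave equations
$$
u'=-\tfrac i2\big(\tfrac s2u+\bar vw\big),\qquad v'=-\tfrac i2\big(\tfrac s2v+\bar uw\big),\qquad w'=-iuv. \tag{12}
$$
These imply
$$
(|u|^2)'=(|v|^2)'=-\tfrac12(|w|^2)'=\operatorname{Im}(\bar u\bar vw),
$$
$$
(2\bar u\bar vw)'=is\,\bar u\bar vw+i\big(|uw|^2+|vw|^2-2|uv|^2\big).
$$
So the solution of (12) is bounded and global, and the pair $(|w|^2-a,\ 2\bar u\bar vw)$ solves (7). By uniqueness, (11) holds for all $s$.

Put $\ell=s/2$ and, for an auxiliary real variable $t$,
$$
H=\begin{pmatrix}t&u&w\\ \bar u&\ell&v\\ \bar w&\bar v&-t\end{pmatrix},\qquad
N=\frac12\begin{pmatrix}0&-u&0\\-\bar u&t&v\\0&\bar v&0\end{pmatrix}.
$$
The Hermitian matrix $i[N,H]$ has zero diagonal, and its $(1,2)$, $(2,3)$, $(1,3)$ entries are the right sides of (12). Thus $\partial_sH-\partial_tN=i[N,H]$. This is the compatibility condition for
$$
\partial_t\Psi=iH\Psi,\qquad\partial_s\Psi=iN\Psi,\qquad\Psi(0,0)=I,
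$$
so these equations have a unitary solution $\Psi(t,s)$ on $\mathbb R^2$.

The diagonal entries of $H$ cross at $t=\ell,-\ell,0$. Away from these points, the matrix $\Lambda+\Delta$ that Lemma 3(b) associates with $H$ equals $\partial_t\Theta$, where $\Theta=\operatorname{diag}(\theta_1,\theta_2,\theta_3)$ and
$$
\begin{aligned}
\theta_1&=t^2/2+\nu_1\ln|t-\ell|+\nu_3\ln|t|,\\
\theta_2&=\ell t-\nu_1\ln|t-\ell|+\nu_2\ln|t+\ell|,\\
\theta_3&=-t^2/2-\nu_2\ln|t+\ell|-\nu_3\ln|t|.
\end{aligned}
$$
Set $\Phi=e^{-i\Theta}\Psi$ and $g(t)=\operatorname{dist}(t,\{-\ell,0,\ell\})$. Lemma 3(b) gives, uniformly in $s$,
$$
\Phi(t_1,s)\Phi(t_0,s)^{-1}=I+O(1/r)\qquad\text{if } g\ge r\ge1\text{ on }[t_0,t_1]. \tag{13}
$$
In particular, the limits $\Phi_\pm=\lim_{t\to\pm\infty}\Phi(t,s)$ exist.

These limits do not depend on $s$. To see this, fix $s$, let $|t|\to\infty$, and put $E=\operatorname{diag}(0,1,0)$. Lemma 3(a), applied to $N$ in the variable $s$ with gap $|t|/2$, gives
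$$
\Psi(t,s)=e^{i\ell tE}\Psi(t,0)+O(1/|t|).
$$
Since $\nu_1+\nu_3$ and $\nu_2+\nu_3$ are constant, also
$$
\Theta(t,s)=\Theta(t,0)+\ell tE+O(1/|t|).
$$
Hence $\Phi(t,s)-\Phi(t,0)\to0$. We conclude that the unitary matrix
$$
S=\Phi_+\Phi_-^{-1}
$$
is independent of $s$.

## 5. The connection formulas

### Factorization of $S$

Let $|s|$ be large and put $r=|\ell|^{1/2}$. Around each of the three crossing points take a window of radius $r$. By (13), each of the four complementary intervals contributes a factor $I+O(1/r)$ to $S$.

Inside a window only two diagonal entries of $H$ cross, say those with indices $j<j'$. The other two gaps are at least $|\ell|/2$. We make two simplifications, each with error $O(r/|\ell|)=O(1/r)$:

- We delete the other two couplings from $H$, using Lemma 3(a).
- In $\Theta$, we freeze the logarithms that are regular in the window at their values at its centre.

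After this, the phase of the uncoupled component and the scalar phase of the block $(j,j')$ cancel against $\Theta$. What remains is the system of Lemma 4, with $z=z_k$, $|z_k|^2=\nu_k$, and
$$
\theta_j-\theta_{j'}=x^2/2+2\nu_k\ln|x|+\chi_k .
$$
The data for the three windows are
$$
\begin{array}{c|c|c|c|l}
k&(j,j')&x&z_k&\chi_k\\ \hline
1&(1,2)&t-\ell&u&-\ell^2/2+\nu_3\ln|\ell|-\nu_2\ln|2\ell|\\
2&(2,3)&t+\ell&v&-\ell^2/2+\nu_3\ln|\ell|-\nu_1\ln|2\ell|\\
3&(1,3)&\sqrt2\,t&w/\sqrt2&(\nu_1+\nu_2)\ln|\ell|-\nu_3\ln2
\end{array}
$$

Put $p_k=e^{-\pi\nu_k}$ and $b_k=q(z_k)e^{-i\chi_k}$, so that $|b_k|^2=1-p_k^2$. By Lemma 4, window $k$ contributes $S_k+O(1/r)$, where
$$
S_1=\begin{pmatrix}p_1&b_1&0\\-\bar b_1&p_1&0\\0&0&1\end{pmatrix},\quad
S_2=\begin{pmatrix}1&0&0\\0&p_2&b_2\\0&-\bar b_2&p_2\end{pmatrix},\quad
S_3=\begin{pmatrix}p_3&0&b_3\\0&1&0\\-\bar b_3&0&p_3\end{pmatrix}.
$$
The order of the windows is reversed when $s$ changes sign. Therefore
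$$
\boxed{\ \lim_{s\to+\infty}S_1S_3S_2\;=\;S\;=\;\lim_{s\to-\infty}S_2S_3S_1.\ } \tag{14}
$$
We need two entries of each product:
$$
\begin{aligned}
(S_1S_3S_2)_{22}&=p_1p_2+\bar b_1\bar b_2b_3,&\qquad(S_1S_3S_2)_{13}&=p_1p_2b_3+b_1b_2,\\
(S_2S_3S_1)_{22}&=p_1p_2-b_1b_2\bar b_3,&(S_2S_3S_1)_{13}&=b_3.
\end{aligned}\tag{15}
$$

### Identification of the parameters

A superscript $\pm$ will denote the limit as $s\to\pm\infty$. We have
$$
\nu_1^\pm=\frac{3a-\varepsilon-6\omega_\pm}6,\qquad\nu_2^\pm=\frac{\varepsilon-3\omega_\pm}3,\qquad\nu_3^\pm=\frac{3a+\varepsilon+6\omega_\pm}6 .
$$
With $\kappa=e^{-\pi a/2-\pi\varepsilon/6}$, this gives
$$
p_1^\pm p_2^\pm=\kappa e^{2\pi\omega_\pm},\qquad(p_3^\pm)^2=\kappa^2e^{-2\pi\omega_\pm},\qquad p_1/p_2=e^{\pi(\varepsilon-a)/2}. \tag{16}
$$

By (8), $\nu_3-\nu_1-\nu_2=3\omega_\pm+O(s^{-1})$. Hence
$$
\chi_1+\chi_2-\chi_3=-\ell^2+(\nu_3-\nu_1-\nu_2)\ln(2\ell^2)=\delta_\pm-\phi_\pm+o(1).
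$$
By (11) and the formula for $q$,
$$
\bar b_1\bar b_2b_3=\frac{\pi^{3/2}\,e^{-\pi(\nu_1+\nu_2+\nu_3)/2}\,e^{-i\pi/4}}{\Gamma(1-i\nu_1)\Gamma(1-i\nu_2)\Gamma(1+i\nu_3)}\;Z\,e^{i(\chi_1+\chi_2-\chi_3)} .
$$
By (9) and (3a), this converges to a nonnegative multiple of $\mp e^{i\operatorname{Re}\rho_\pm}$. Its squared modulus is $\prod_k(1-p_k^2)$. On the other hand, with everything evaluated at $\pm\infty$, (3b) reads
$$
e^{-2\operatorname{Im}\rho_\pm}=8e^{\pi(\nu_1+\nu_2-\nu_3)}\prod_k\sinh\pi\nu_k=(p_1p_2)^{-2}\prod_k(1-p_k^2).
$$
Consequently
$$
\bar b_1\bar b_2b_3\longrightarrow\mp\,p_1^\pm p_2^\pm\,e^{i\rho_\pm}\qquad(s\to\pm\infty). \tag{17}
$$
This includes the case $R(\omega_\pm)=0$, in which the limit is zero.

### Comparison of the two entries

Put $\xi_\pm=e^{2\pi\omega_\pm}(1-e^{i\rho_\pm})$. By (14)–(17), the $(2,2)$ entry gives
$$
S_{22}=\kappa\,\xi_+=\kappa\,\overline{\xi_-}. \tag{18}
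$$
Next, compute $1-|S_{13}|^2$ from each row of (15), using $|b_k|^2=1-p_k^2$:
$$
(p_3^-)^2=(p_1^+)^2+(p_2^+)^2+(p_1^+p_2^+p_3^+)^2-2p_1^+p_2^+\operatorname{Re}S_{22}.
$$
Divide by $\kappa p_1^+p_2^+$ and use (16) and (18):
$$
e^{-2\pi(\omega_++\omega_-)}=e^{2\pi\varepsilon/3}+e^{\pi a-\pi\varepsilon/3}+e^{-\pi a-\pi\varepsilon/3}-2\operatorname{Re}\xi_+=M-2\operatorname{Re}\xi_+. \tag{19}
$$
By (18), $2\operatorname{Re}\xi_+=2\operatorname{Re}\xi_-=\xi_++\xi_-$. So (19) is (4b), and multiplying it by $e^{2\pi\omega_\pm}$ gives (4a). This proves Theorem 1. $\square$

## 6. Symmetric filaments: proof of Theorem 2

Since $y$ is even, $\omega_+=\omega_-$ and $p_k^+=p_k^-$. We denote these common limits by $\omega$ and $p_k$.

In cases (i), (ii), (iii) we have $v(0)=0$, $u(0)=0$, $w(0)=0$ respectively. Accordingly, let
$$
J=\operatorname{diag}(-1,1,1),\qquad\operatorname{diag}(1,1,-1),\qquad\operatorname{diag}(1,-1,1).
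$$
Then $JH(-t,0)J=-H(t,0)$, so $\Psi(-t,0)=J\Psi(t,0)J$ by uniqueness. As $\Theta(t,0)$ is even in $t$, we get $\Phi_-=J\Phi_+J$. Therefore
$$
SJ=\Phi_+J\Phi_+^{-1}=I-2ff^*
$$
for some unit vector $f\in\mathbb C^3$. The diagonal entries $d_j=1-2|f_j|^2$ of $SJ$ are thus real, and
$$
d_1+d_2+d_3=1,\qquad|S_{13}|^2=(1-d_1)(1-d_3).
$$

From (14), $S_{11}=p_1p_3=\alpha$ and $S_{33}=p_2p_3=\beta$, where $\alpha=e^{-\pi a}$ and $\beta=e^{-\pi(a+\varepsilon)/2}$. So in the three cases
$$
(d_1,d_3)=(-\alpha,\beta),\qquad(\alpha,-\beta),\qquad(\alpha,\beta).
$$
By (15) and (16),
$$
\kappa^2e^{-2\pi\omega}=p_3^2=1-|S_{13}|^2=d_1+d_3-d_1d_3 .
$$
Substituting the three pairs gives $e^{-2\pi\omega}=e^{-\pi\varepsilon/6}\,\Omega$, with $\Omega$ as stated.

Finally, $S_{22}$ is real and $\det J=-1$, so (18) gives
$$
1-e^{i\rho_\pm}=\frac{S_{22}}{p_1p_2}=\frac{S_{22}\,p_3^2}{S_{11}S_{33}}=-\frac{d_2\,p_3^2}{d_1d_3}.
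$$
Inserting $d_2=1-d_1-d_3$ and the value of $p_3^2$, we obtain
$$
e^{i\rho_\pm}=\frac{(d_1+d_3)(1-d_1)(1-d_3)}{d_1d_3}.
$$
Under the stated inequalities on $\varepsilon$, the numerator is positive in all three cases. The denominator is negative in (i) and (ii), and positive in (iii). This gives the stated values of $\operatorname{Re}\rho_\pm$. $\square$
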